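\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\re}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{\large #1}\end{center}\medskip}
\newcommand{\subsect}[1]{\medskip\begin{center}\textbf{#1}\end{center}\smallskip}
\newcommand{\prf}{\noindent{\tt Proof.} }
\newcommand{\eop}{{\hfill $\Box$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\title{Discretization of switching systems\\ is always accurate to the second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Lyapunov exponent of an arbitrary linear switching system differs by
$O(\tau^2)$ from that of the system sampled with the step~$\tau$. No dwell time is imposed,
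the compact set of matrices may be infinite and nonconvex, and the spectra may be complex.
Hence a step of order $\sqrt{\varepsilon}$, instead of~$\varepsilon$, decides stability with
precision~$\varepsilon$. This order is sharp. A Markov-Bernstein inequality for complex exponents
makes the estimate explicit in terms of the dimension and the spectral radii. The method also
shows that piecewise constant controls on a uniform grid are optimal up to $O(\tau^2)$ in every
smooth nonlinear control problem with a free endpoint and a compact control set.

\begin{flushright}
\textbf{AMS} {\em 93D20, 93C30, 49M25, 41A17}
\end{flushright}
\end{abstract}

\sect{1. Introduction}

Let $\cA$ be a compact set of real $n\times n$ matrices. Consider the linear switching system
$\dot x=A(t)x$, where $A(\cdot)$ runs over all measurable functions with values in~$\cA$.
It is stable when its Lyapunov exponent $\sigma(\cA)$, the largest exponential rate of growth
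of trajectories, is negative. A standard way to compute $\sigma$ is to pass to discrete time,
where good algorithms for the joint spectral radius are available~\cite{GP}. Those algorithms
slow down as the step $\tau$ decreases. One therefore wants the longest step that still gives
a prescribed precision~$\varepsilon$.

\smallskip

\textbf{{\em The Euler scheme.}} Protasov and Jungers~\cite{PJ} and Protasov~\cite{P} studied the
family $I+\tau\cA$. They bounded the admissible step from below through the constants in
Markov-Bernstein inequalities for exponential polynomials. Their bound is linear
in~$\varepsilon$, and it is explicit for matrices with real spectra. For this scheme the linear
law cannot be improved: a single matrix with eigenvalues $-\varepsilon\pm\ii$ already requires
$\tau<2\varepsilon$.

\smallskip

\textbf{{\em The sampled system.}} The other natural discretization is the family
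$e^{\tau\cA}=\{e^{\tau A}:\ A\in\cA\}$, for which switches occur only at multiples of~$\tau$.
Its growth rate $\sigma_\tau=\tau^{-1}\ln\rho(e^{\tau\cA})$, where $\rho$ is the joint spectral
radius, is a lower bound for~$\sigma$. The error estimates of the methods based on
it~\cite{GLP, CGPS} are again linear in~$\tau$. Mejstrik and Protasov~\cite{MP} obtained a
quadratic estimate for systems with a guaranteed dwell time, and contrasted it with the linear
rate known for unrestricted switching. The difficulty is that moving one switch to the grid
costs about~$\tau^2$, while a fastest trajectory may switch infinitely often on every step.

\smallskip

\textbf{{\em The main results.}} We show that the rate is quadratic for all systems.
Let $m\le\infty$ be the number of matrices in~$\cA$, and let $r$ bound the spectral radii of the
matrices $A-\sigma_\tau I$, $A\in\cA$. Theorem~\ref{th.unif} states that if $7nr\tau\le1$, then
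$$
\sigma_\tau\ \le\ \sigma\ \le\ \sigma_\tau+\kappa\,(12\,n\,r)^3\,\tau^2,
\qquad \kappa=\min\bigl\{3m,\ 700\,n^{7/2}\bigr\}.
$$
Thus a step of order $\sqrt\varepsilon$ always suffices (Corollary~\ref{c.step}). If an extremal
norm of the sampled system is known, then $12nr$ can be replaced by the largest norm of
$A-\sigma_\tau I$ (Theorems~\ref{th.fin} and~\ref{th.comp}). In that form both the
power~$\tau^2$ and the factor~$m$ are optimal (Proposition~\ref{p.sharp}). We do not claim that
the powers of~$n$ are optimal. The conjecture of~\cite{P} on the exact Markov-Bernstein constant
is neither used nor settled here.

\smallskip

\textbf{{\em Nonlinear control problems.}} The phenomenon does not depend on linearity.
Consider a smooth system $\dot x=f(x,u)$ with an arbitrary compact control set and a semiconvex
terminal payoff. By Theorem~\ref{th.nonlin}, the controls that are constant on the cells of a
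uniform grid lose only $O(\tau^2)$ of the optimal value. The closest earlier result known to us is
due to Veliov~\cite{V}. He obtained the second order, with no regularity of the optimal control,
for control-affine systems with a convex control set and commuting controlled vector fields.
For finite control sets, the standard rounding estimate is of the first order~\cite{SBD}.
We assume neither affinity, nor convexity, nor commutativity.

\smallskip

\textbf{{\em The method.}} We round the lengths of the switching intervals instead of the
switching instants. For a finite family, each matrix gets its own clock, which is rounded at random
(Section~3). The general principle that averaging can square an error is familiar from quantum
gate synthesis~\cite{C, H}. For an infinite family this argument breaks down, and we round only
optimal switching laws (Section~4). The key fact is Lemma~\ref{l.form}: at a maximum, the second
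variation is bounded in terms of the \emph{primitive} of the perturbation, uniformly in the number
of switches. The second variation in switching times, and its relation to curves of Lagrangian
subspaces, go back to Agrachev and Gamkrelidze~\cite{AG}. We also use the rounding procedure of
B\'ar\'any and Grinberg~\cite{BG} and a contour integral of Newman~\cite{N}. The idea of replacing
unknown norms by spectral radii through Markov-Bernstein inequalities is taken from~\cite{PJ, P}.

\smallskip

\textbf{{\em Notation.}} The Euclidean norm is $|\cdot|$. An arbitrary norm in~$\re^n$, its dual
norm and its operator norm are all denoted by $\|\cdot\|$. The uniform norm on $[0,+\infty)$ is
$\|\cdot\|_\infty$, the spectral radius of a matrix is $\rho(A)$, and $[B,A]=BA-AB$.

\sect{2. Formulation of the problem}

We call $\Phi=e^{t_NA_N}\cdots e^{t_1A_1}$, where $A_j\in\cA$ and $t_j\ge0$, a {\em product of
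duration} $t_1+\dots+t_N$. It is a {\em grid product} if all $t_j$ are multiples of~$\tau$.
Measurable switching laws are $L_1$-limits of step functions on bounded intervals. Therefore
$$
\sigma=\lim_{T\to\infty}\frac1T\,\ln\,\sup\bigl\{\|\Phi\|:\ \Phi\ \mbox{is a product of duration}\ T\bigr\}.
$$
By submultiplicativity, the expression under the limit is at least $\sigma$ for every $T>0$.
The same limit over grid products is~$\sigma_\tau$, so $\sigma_\tau\le\sigma$. Adding $sI$ to all
the matrices adds $s$ to both numbers.

Suppose that $\sigma_\tau<0$. The norm $\|x\|=\sup|\Phi x|$, with the supremum over all grid
products including~$I$, is not increased by any matrix $e^{\tau A}$. So, for some $K>0$,
\begin{equation}\label{norm}
\|e^{\tau A}\|\le1,\qquad \|A\|\le K\qquad\mbox{for all }A\in\cA .
\end{equation}

\noindent\textbf{Problem 1.} {\em How large can $\sigma$ be if (\ref{norm}) holds in some norm?}

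\smallskip

The linear estimate $\sigma\le K^2\tau$ is immediate, because (\ref{norm}) implies
\begin{equation}\label{lin}
\|e^{tA}\|\le e^{\mu t},\qquad t\ge0,\quad\mbox{where }\ \mu=K^2\tau .
\end{equation}
For $K\tau\ge1$ this is obvious. Otherwise
$\|I+\tau A\|\le1+(e^{K\tau}-1-K\tau)\le1+K^2\tau^2$, and it remains to write
$e^{tA}=e^{-t/\tau}e^{(t/\tau)(I+\tau A)}$. In Sections 3--5 we replace $K^2\tau$ by a multiple of
$K^3\tau^2$. In Sections 6 and~7 we estimate~$K$.

\sect{3. The case of a finite family}

\begin{theorem}\label{th.fin}
If $\cA$ consists of $m$ matrices and satisfies (\ref{norm}), then $\sigma\le3mK^3\tau^2$.
\end{theorem}

\prf If $m=1$, then $\sigma\le0$. If $3mK\tau\ge1$, then the claim follows from~(\ref{lin}). So let
$m\ge2$ and $mK\tau<1/3$. Put $T'=4/(3K)$. Then $1/K+m\tau\le T'$ and $\mu T'\le2/9$.

Fix $A\in\cA$ and a product $\Phi$ of duration at most $T'-\tau$. After inserting factors of zero
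duration, we can write
$$
\Phi=e^{(s_q-s_{q-1})A}\,C_{q-1}\cdots e^{(s_2-s_1)A}\,C_1\,e^{s_1A},\qquad C_k=e^{c_kB_k},
$$
where $0\le s_1\le\dots\le s_q$, $c_k\ge0$ and $B_k\in\cA\setminus\{A\}$. Let $\theta$ be uniformly
distributed on $[0,1)$, and set
$$
\hat s_k=\tau\lfloor s_k/\tau+\theta\rfloor,\qquad \delta_k=\hat s_k-s_k .
$$
The numbers $\hat s_k$ are nonnegative and nondecreasing. Moreover, $|\delta_k|\le\tau$,
$\mathbb E\,\delta_k=0$ and $\mathbb E\,\delta_k^2\le\tau^2/4$.

For $\xi\in[0,1]$, replace every $s_k$ by $s_k+\xi\delta_k$. This gives a product $\Phi(\xi)$ of
duration at most~$T'$. Differentiation in $s_q$ multiplies the product by $A$ on the left.
Differentiation in $s_k$, $k<q$, replaces $C_k$ by $[C_k,A]$. The formula
$[e^{cB},A]=\int_0^c e^{(c-u)B}[B,A]e^{uB}du$, the Leibniz rule and (\ref{lin}) yield
$$
\bigl\|[C_k,A]\bigr\|\le2K^2c_k\,e^{\mu c_k},\qquad
\bigl\|[[C_k,A],A]\bigr\|\le(4K^3c_k+4K^4c_k^2)\,e^{\mu c_k}.
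$$
Consequently,
$$
\|\Phi''(\xi)\|\le e^{\mu T'}\Bigl[\Bigl(K|\delta_q|+2K^2\sum_{k<q}c_k|\delta_k|\Bigr)^2
+4K^3\sum_{k<q}c_k\delta_k^2\Bigr].
$$
The matrix $\Phi'(0)$ is linear in $\delta_1,\dots,\delta_q$, so its mean is zero. Since
$\mathbb E|\delta_k\delta_l|\le\tau^2/4$ and $\sum c_k\le T'$, Taylor's formula gives
$$
\|\mathbb E\,\Phi(1)-\Phi\|\le\frac{K^2\tau^2}{8}\,e^{\mu T'}\bigl[(1+2KT')^2+4KT'\bigr]
\le\frac{169}{72}\,e^{2/9}K^2\tau^2<3K^2\tau^2 .
$$
Hence $\|\Phi\|\le\|\Phi(1)\|+3K^2\tau^2$ for some~$\theta$. In $\Phi(1)$ all the durations of $A$
are multiples of~$\tau$. The durations of the other matrices are unchanged, and the total duration
has grown by at most~$\tau$.

Now take any product $\Phi$ of duration $1/K$ and apply this operation to the $m$ matrices in turn.
We end with a grid product, whose norm is at most~$1$. Thus $\|\Phi\|\le1+3mK^2\tau^2$, and
$\sigma\le K\ln(1+3mK^2\tau^2)\le3mK^3\tau^2$.
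\eop

\begin{remark}
{\em The dimension does not enter this estimate. When the invariant polytope algorithm~\cite{GP}
terminates, it returns $\sigma_\tau$ together with a polytope norm in which $\cA-\sigma_\tau I$
satisfies~(\ref{norm}). Then $K$ is found by linear programming, and $\sigma$ lies between
$\sigma_\tau$ and $\sigma_\tau+3mK^3\tau^2$.}
\end{remark}

\sect{4. The rounding theorem}

In an infinite family a product may never use the same matrix twice, so separate clocks are of no
help. We will instead round all the durations at once and exploit optimality. The argument is the
same for linear and nonlinear systems, and we state it for vector fields.

Let $Y_1,\dots,Y_N$ be complete $C^2$ vector fields in $\re^n$ with flows $e^{sY_j}$. Let
$\psi\in C^3(\re^n)$ and $x_0\in\re^n$. For $\alpha\in\re^N$ put
$$
J(\alpha)=\psi\bigl(e^{\alpha_NY_N}\circ\dots\circ e^{\alpha_1Y_1}(x_0)\bigr),
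$$
and let $\varphi_j=\langle d\psi,Y_j\rangle$. Fix a norm in~$\re^n$. Assume that, for all~$j$,
$$
\|Y_j(x_0)\|\le a,\qquad \|d\varphi_j(x_0)\|\le b,
$$
and that $Y_j$ is $L$-Lipschitz and $d\varphi_j$ is $M$-Lipschitz in the ball of radius
$\varrho\le\infty$ centred at~$x_0$.

\begin{theorem}\label{th.round} (\textbf{rounding theorem})
Suppose that $\alpha=0$ is a local maximum of $J$ on the hyperplane $\sum\alpha_j=0$. Let
$t_1,\dots,t_N$ be positive numbers whose sum $T$ is a multiple of~$\tau$. Put $d=2n+1$, and assume
that $d\,a\,\tau\,e^{2LT}<\varrho$. Then the hyperplane contains a point $\alpha$ such that all
$t_j+\alpha_j$ are nonnegative multiples of~$\tau$ and
$$
J(0)-J(\alpha)\ \le\ d^{\,2}\tau^2\Bigl[\,ab\Bigl(\frac\pi2(n+5)\sqrt n+2(e^{2LT}-1)\Bigr)
+a^2MTe^{4LT}\Bigr].
$$
\end{theorem}

The essential point is that $N$ does not appear in the bound. We need two lemmas. The first is a
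version of the B\'ar\'any-Grinberg theorem~\cite{BG}.

\begin{lemma}\label{l.round}
Let the vectors $w_1,\dots,w_N\in\re^d$ have the last coordinate~$1$. Let $t_j\ge0$, and let
$\sum t_j$ be a multiple of~$\tau$. Then there are numbers $\alpha_j$ with zero sum such that all
$t_j+\alpha_j$ are nonnegative multiples of~$\tau$, and every partial sum
$\sum_{j\le k}\alpha_jw_j$ is a linear combination of at most $d$ of the vectors $w_j$ with
coefficients in $[-\tau,\tau]$.
\end{lemma}

\prf We may take $\tau=1$. For $k=1,\dots,N$ we construct numbers
$\xi_j^{(k)}\in[\lfloor t_j\rfloor,\lceil t_j\rceil]$, $j\le k$, such that at most $d$ of them are
non-integer and $\sum_{j\le k}(\xi^{(k)}_j-t_j)w_j=0$. At the $k$th step, append $t_k$ to the
previous list. If there are now $d+1$ non-integer entries, then the corresponding vectors $w_j$ are
linearly dependent. Move these entries along the dependence until one of them becomes an integer.
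Integer entries are never changed.

The last coordinate shows that $\sum\xi_j^{(N)}=\sum t_j$, which is an integer. So we can round the
remaining non-integer entries up or down without changing the sum. Denote the resulting integers by
$t_j+\alpha_j$. Then
$$
\sum_{j\le k}\alpha_jw_j=\sum_{j\le k}\bigl(t_j+\alpha_j-\xi_j^{(k)}\bigr)w_j .
$$
On the right, at most $d$ coefficients are nonzero, and they lie in $[-1,1]$.
\eop

A path that stays in a small ball can sweep a large area by making many loops. In our problem such
an area would produce an error of the first order. The next lemma rules this out at a maximum.

\begin{lemma}\label{l.form}
Let $p_j,q_j\in\re^n$, $j=1,\dots,N$, and let $H$ be the symmetric matrix with entries
$H_{jk}=\langle p_k,q_j\rangle$ for $j\le k$. Suppose that $H$ has at most one negative eigenvalue,
counting multiplicities. Then, for every $\alpha\in\re^N$,
$$
|\alpha^TH\alpha|\ \le\ \pi(n+5)\,\max_k|P_k|\,\max_k|Q_k|,
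$$
where $P_k=\sum_{j\le k}\alpha_jp_j$ and $Q_k=\sum_{j\le k}\alpha_jq_j$.
\end{lemma}

\prf First assume that all the leading $k\times k$ blocks $H_k$ of $H$ are nonsingular. In this case
we prove the inequality with the constant $\pi(n+4)$.

{\em Step 1: an almost increasing sequence of matrices.} Let $G_k$ be the matrix with columns
$q_1,\dots,q_k$. Define symmetric $n\times n$ matrices by $S_0=0$ and $S_k=G_kH_k^{-1}G_k^T$.
The vector $G_k^Tp_k$ is the last column of~$H_k$, hence
\begin{equation}\label{graph}
S_kp_k=q_k .
\end{equation}
Write $H=R^TDR$, where $R$ is upper triangular with unit diagonal and
$D={\rm diag}(d_1,\dots,d_N)$. If $v_j$ are the columns of $G_NR^{-1}$, then
$S_k=\sum_{j\le k}v_jv_j^T/d_j$. By the law of inertia, at most one $d_j$ is negative.

{\em Step 2: the Cayley transforms have bounded variation.} For a real symmetric matrix~$S$, put
$$
W(S)=(I-\ii S)(I+\ii S)^{-1},\qquad \vartheta(S)={\rm tr}\,\arctan S .
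$$
The matrix $W(S)$ is symmetric and unitary. Its derivative in the direction $vv^T$ equals
$-2\ii ww^T$, where $w=(I+\ii S)^{-1}v$. The spectral norm of this derivative is
$2v^T(I+S^2)^{-1}v$, which is twice the derivative of $\vartheta$ in the same direction.
Thus, with $W_k=W(S_k)$,
$$
|W_k-W_{k-1}|\le2\bigl(\vartheta(S_k)-\vartheta(S_{k-1})\bigr)\qquad\mbox{if }d_k>0 .
$$
If $d_k<0$, then $|W_k-W_{k-1}|\le2$. At that step $\vartheta$ drops by at most~$\pi$, because the
eigenvalues of $S_k$ and $S_{k-1}$ interlace. Since $\vartheta(S_0)=0$ and
$\vartheta(S_N)\le\pi n/2$, we obtain
\begin{equation}\label{var}
\sum_{k=1}^N|W_k-W_{k-1}|\ \le\ \pi(n+2)+2 .
\end{equation}

{\em Step 3: summation by parts.} Put $Z_k=P_k+\ii Q_k$ and $Z_0=0$. By~(\ref{graph}),
$W_k(p_k+\ii q_k)=p_k-\ii q_k$. Since $W_k$ is symmetric, it follows that
$$
Z_k^TW_kZ_k-Z_{k-1}^TW_kZ_{k-1}=\alpha_k\,(Z_k+Z_{k-1})^T(p_k-\ii q_k).
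$$
The imaginary part of the right-hand side is $X_k-X_k'$, where
$$
X_k=\alpha_k\langle p_k,Q_k+Q_{k-1}\rangle,\qquad X_k'=\alpha_k\langle P_k+P_{k-1},q_k\rangle .
$$
We have $\sum X_k=\alpha^TH\alpha$, while $\sum(X_k+X_k')$ telescopes to $2\langle P_N,Q_N\rangle$.
Summing over $k$, we get
$$
2\alpha^TH\alpha=2\langle P_N,Q_N\rangle+
{\rm Im}\Bigl(Z_N^TW_NZ_N-\sum_{k=1}^NZ_{k-1}^T(W_k-W_{k-1})Z_{k-1}\Bigr).
$$
Now (\ref{var}) gives
$$
2|\alpha^TH\alpha|\le\bigl(\pi(n+2)+4\bigr)\max_k|Z_k|^2
\le\pi(n+4)\bigl(\max_k|P_k|^2+\max_k|Q_k|^2\bigr).
$$
The substitution $p_j\to cp_j$, $q_j\to q_j/c$ does not change~$H$. Taking the infimum over $c>0$
proves the inequality with the constant $\pi(n+4)$.

In the general case, replace $p_j$ and $q_j$ by the vectors $(p_j,\eta)$ and $(q_j,j\eta)$ in
$\re^{n+1}$. This adds to $H$ the positive definite matrix $\eta^2(\min\{j,k\})$, so the number of
negative eigenvalues does not grow. The leading minors become nonzero polynomials in~$\eta$, and
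they do not vanish for small $\eta>0$. Apply the proved case in dimension $n+1$ and let $\eta\to0$.
\eop

\noindent{\tt Proof of Theorem~\ref{th.round}.} Put $q_j=Y_j(x_0)$ and $p_j=d\varphi_j(x_0)$. Then
$$
\partial_jJ(0)=\varphi_j(x_0),\qquad \partial_j\partial_kJ(0)=\langle p_k,q_j\rangle\quad(j\le k).
$$
By the maximum condition, all the numbers $\varphi_j(x_0)$ are equal, and the Hessian $H$ of $J$
at zero has at most one positive eigenvalue.

Choose $\alpha$ by Lemma~\ref{l.round} for the vectors $w_j=(p_j,q_j,1)\in\re^d$. The partial sums
then satisfy
\begin{equation}\label{partial}
\|P_k\|\le d\,b\,\tau,\qquad \|Q_k\|\le d\,a\,\tau .
\end{equation}
By John's theorem~\cite{J}, there is a basis in which $|x|\le\|x\|\le\sqrt n\,|x|$ for all
vectors~$x$. In that basis $|p|\le\sqrt n\,\|p\|$ for all covectors~$p$. Lemma~\ref{l.form}, applied
to $-p_j$ and~$q_j$, gives
\begin{equation}\label{hess}
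|\alpha^TH\alpha|\le\pi(n+5)\sqrt n\;d^{\,2}ab\,\tau^2 .
\end{equation}

The perturbation $\alpha$ is not small, so it remains to justify the use of the second variation.
Put $\ell=\sum|\alpha_j|$. Since $|\alpha_j|\le t_j+(t_j+\alpha_j)$, we have $\ell\le2T$. Split
$[0,\ell]$ into consecutive intervals of lengths $|\alpha_j|$, and let
$\epsilon_j={\rm sign}\,\alpha_j$. Define continuous functions $y,P,Q$ by $y(0)=x_0$,
$P(0)=0$, $Q(0)=0$ and
$$
y'=\epsilon_jY_j(y),\qquad P'=\epsilon_jp_j,\qquad Q'=\epsilon_jq_j
\qquad\mbox{on the $j$th interval.}
$$
Then $J(\alpha)=\psi(y(\ell))$, and the bounds (\ref{partial}) hold for $P(s)$ and $Q(s)$ at all~$s$.
While $y$ stays in the ball, the function $E=y-x_0-Q$ satisfies $\|E'\|\le L\|y-x_0\|$.
Gronwall's inequality shows that $y$ never leaves the ball and that
\begin{equation}\label{gron}
\|y(s)-x_0\|\le d\,a\,\tau\,e^{Ls},\qquad \int_0^\ell\|E'\|\,ds\le d\,a\,\tau\,(e^{2LT}-1).
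\end{equation}
On the $j$th interval,
$$
\frac{d}{ds}\psi(y)=\epsilon_j\varphi_j(y)
=\epsilon_j\varphi_j(x_0)+\langle P',Q\rangle+\langle P',E\rangle+\omega,
\qquad|\omega|\le\frac M2\|y-x_0\|^2 .
$$
We integrate the four terms over $[0,\ell]$. The first gives $\sum\alpha_j\varphi_j(x_0)=0$.
The second gives $\frac12\alpha^TH\alpha$, which is estimated by~(\ref{hess}). The third equals
$\int_0^\ell\langle P(\ell)-P,E'\rangle\,ds$. By (\ref{partial}) and~(\ref{gron}), its modulus is at
most $2d^{\,2}ab\,\tau^2(e^{2LT}-1)$. The modulus of the fourth is at most
$d^{\,2}a^2\tau^2MTe^{4LT}$. Adding these bounds completes the proof.
\eop

\sect{5. Compact families and nonlinear systems}

Let $U$ be a compact metric space and let $f:\re^n\times U\to\re^n$ be continuous. Assume that the
derivatives of $f$ in $x$ of orders $1,2,3$ are continuous and bounded. Linear switching systems
correspond to $U=\cA$ and $f(x,A)=Ax$. Denote by $F_u^t$ the flow of the field $f(\cdot,u)$.

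Consider a step control that takes the values $u_1,\dots,u_N$ on consecutive intervals of lengths
$t_1,\dots,t_N$. Put $\Phi_0={\rm id}$ and
\begin{equation}\label{pull}
\Phi_j=F_{u_j}^{t_j}\circ\dots\circ F_{u_1}^{t_1},\qquad
Y_j(y)=\bigl(D\Phi_j(y)\bigr)^{-1}f\bigl(\Phi_j(y),u_j\bigr).
\end{equation}
The flow of $Y_j$ is $\Phi_j^{-1}\circ F_{u_j}^s\circ\Phi_j$. Hence
$F_{u_j}^{t_j+\alpha_j}=\Phi_j\circ e^{\alpha_jY_j}\circ\Phi_{j-1}^{-1}$, and
\begin{equation}\label{ident}
F_{u_N}^{t_N+\alpha_N}\circ\dots\circ F_{u_1}^{t_1+\alpha_1}
=\Phi_N\circ e^{\alpha_NY_N}\circ\dots\circ e^{\alpha_1Y_1}.
\end{equation}
So, for $\psi=g\circ\Phi_N$, the number $J(\alpha)$ is the value of $g$ at the endpoint of the
trajectory with the durations $t_j+\alpha_j$.

\begin{theorem}\label{th.comp}
If a compact set $\cA$ of $n\times n$ matrices satisfies (\ref{norm}), then
$\sigma\le700\,n^{7/2}K^3\tau^2$.
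\end{theorem}

\prf If $n=1$, then $\sigma\le0$. If $4K\tau>1$, we use~(\ref{lin}). Otherwise choose a multiple $T$
of $\tau$ with $1/8\le KT\le1/4$.

Fix a vector $x_0$ and a covector $\lambda$, both of norm~$1$, and an integer~$N_0$. By compactness,
$\langle\lambda,\Phi x_0\rangle$ attains its maximum over the products of duration $T$ with at most
$N_0$ factors. Take a maximizer and delete its factors of zero duration. Define $Y_j$
by~(\ref{pull}) and put $\psi(y)=\langle\lambda,\Phi_Ny\rangle$. By~(\ref{ident}), zero is a local
maximum of $J$ on the hyperplane $\sum\alpha_j=0$. The maps
$$
Y_j(y)=\Phi_j^{-1}A_j\Phi_j\,y,\qquad
\varphi_j(y)=\langle\lambda,(\Phi_N\Phi_j^{-1})A_j\Phi_j\,y\rangle
$$
are linear. We may therefore take $a=L=e^{1/2}K$, $b=e^{1/4}K$, $M=0$ and $\varrho=\infty$.
The point $\alpha$ given by Theorem~\ref{th.round} defines a grid product, so $J(\alpha)\le1$.
For $n\ge2$ we obtain
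$$
J(0)\le1+e^{3/4}(2n+1)^2\Bigl(\frac\pi2(n+5)\sqrt n+2.57\Bigr)K^2\tau^2\le1+85\,n^{7/2}K^2\tau^2 .
$$
Since $x_0$, $\lambda$ and $N_0$ are arbitrary, this bounds the norm of every product of
duration~$T$. Hence $\sigma\le85\,n^{7/2}K^2\tau^2/T\le680\,n^{7/2}K^3\tau^2$.
\eop

Now let $g:\re^n\to\re$ be {\em semiconvex}, which means that $g(x)+c|x|^2$ is convex for some
$c\ge0$. All convex functions and all functions with a Lipschitz gradient are semiconvex. Put
$$
V(T,x_0)=\sup\bigl\{g(x(T)):\ \dot x=f(x,u(t)),\ x(0)=x_0\bigr\},
$$
where the supremum is over all measurable controls $u:[0,T]\to U$. When $T$ is a multiple of~$\tau$,
let $V_\tau(T,x_0)$ be the supremum over the controls that are constant on each interval
$[k\tau,(k+1)\tau)$. Integral payoffs and smooth dependence on time are included in the usual way,
by adding coordinates.

\begin{theorem}\label{th.nonlin}
For every $T_0$ and $R$ there is a constant $C$ such that
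$$
0\ \le\ V(T,x_0)-V_\tau(T,x_0)\ \le\ C\tau^2
$$
whenever $|x_0|\le R$ and $T\le T_0$ is a multiple of~$\tau$.
\end{theorem}

\prf All the trajectories in question lie in a fixed ball, and $g$ is Lipschitz in a neighbourhood
of that ball. So $V-V_\tau$ is bounded, and we need only consider small~$\tau$. Step controls
approximate measurable ones. It therefore suffices to prove the estimate, uniformly in~$N_0$, with
$V$ replaced by the maximum over the step controls with at most $N_0$ pieces.

Take a maximizer, delete its pieces of zero length, and let $x^*$ be the endpoint of its trajectory.
By semiconvexity, $g$ has a minorant
$$
\tilde g(x)=g(x^*)+\langle\lambda,x-x^*\rangle-c|x-x^*|^2,
$$
where $|\lambda|$ is bounded by the Lipschitz constant above. Define $Y_j$ by~(\ref{pull}) and put
$\psi=\tilde g\circ\Phi_N$. For small $\alpha$ with zero sum, identity (\ref{ident}) and the
inequality $\tilde g\le g$ give $J(\alpha)\le g(x^*)=J(0)$. Thus the maximum condition of
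Theorem~\ref{th.round} holds.

Each $\Phi_j$ is a transition map of the control system over a time at most~$T_0$. By the variational
equations, its derivatives of orders $1,2,3$ and the matrix $(D\Phi_j)^{-1}$ are bounded independently
of the control. Hence, for $\varrho=1$, the constants $a,b,L,M$ can be chosen independently of
$N_0$, $x_0$, $T$ and~$\tau$. For small $\tau$, Theorem~\ref{th.round} yields a grid control of
duration $T$ whose payoff is at least $J(\alpha)\ge g(x^*)-C\tau^2$.
\eop

The function $V$ is the viscosity solution of the Hamilton-Jacobi equation
$\partial_tV=\max_u\langle\nabla V,f(x,u)\rangle$ with $V(0,\cdot)=g$, and it is usually not smooth.
Nevertheless, it is approximated to the second order by a simple monotone time-discrete scheme.

\begin{cor}\label{c.dp}
Let $v_0=g$ and $v_{k+1}(x)=\max_{u\in U}v_k\bigl(x+\tau f(x+\frac\tau2f(x,u),u)\bigr)$. Then
$|v_k(x)-V(k\tau,x)|\le C\tau^2$ for $|x|\le R$ and $k\tau\le T_0$, where $C$ does not depend on
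$x$, $k$ and~$\tau$.
\end{cor}

\prf The number $v_k(x)$ is the largest payoff over the grid controls when the equation is integrated
by the midpoint rule. For such controls the global error of this rule is $O(\tau^2)$, uniformly in
the control. Since $g$ is locally Lipschitz, $v_k(x)=V_\tau(k\tau,x)+O(\tau^2)$. It remains to apply
Theorem~\ref{th.nonlin}.
\eop

\begin{remark}
{\em Let $\dot x=u\in\{-1,1\}$ and $x_0=0$, and let $T/\tau$ be odd. For $g(x)=-x^2$ we have
$V-V_\tau=\tau^2$, so the order in Theorem~\ref{th.nonlin} is sharp. For $g(x)=-|x|$ we have
$V-V_\tau=\tau$, so semiconvexity cannot be replaced by the Lipschitz condition.}
\end{remark}

\sect{6. A Markov-Bernstein inequality for complex exponents}

The number $K$ in (\ref{norm}) refers to a norm that is not known in advance. To eliminate it, we
adapt Newman's argument~\cite{N} to complex exponents. As in~\cite{P}, let $\mathcal P_h$ be the span
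of the functions $e^{-h_1t},\dots,e^{-h_nt}$, with the usual powers of $t$ for repeated exponents.

\begin{prop}\label{p.mb}
Suppose that the list $h_1,\dots,h_n$ is invariant under complex conjugation, and that
${\rm Re}\,h_k>0$ and $|h_k|\le r$ for all~$k$. Then every $p\in\mathcal P_h$ satisfies
$$
\|p'\|_\infty\le11\,nr\,\|p\|_\infty,\qquad \|p''\|_\infty\le30\,n^2r^2\,\|p\|_\infty .
$$
\end{prop}

\prf By scaling, let $r=1$. Let $\Gamma$ be the circle $|z+n|=n$, and put
$$
B(z)=\prod_{k=1}^n\frac{z-h_k}{z+1},\qquad w(t)=\frac1{2\pi\ii}\int_\Gamma e^{zt}B(z)\,dz .
$$
The function $w$ is a polynomial times $e^{-t}$, and its Laplace transform is $B-1$. Since $B$
vanishes at the points $h_k$ with the corresponding multiplicities,
\begin{equation}\label{annih}
q(0)+\int_0^\infty q(t)w(t)\,dt=0\qquad\mbox{for all }q\in\mathcal P_h .
\end{equation}
The numbers $w(0)$ and $w'(0)$ are the coefficients of $z^{-1}$ and $z^{-2}$ in the expansion of $B$
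at infinity. The $k$th factor of $B$ equals $1-(1+h_k)z^{-1}+(1+h_k)z^{-2}-\cdots$. Hence
$|w(0)|\le2n$ and $|w'(0)|\le2n^2$.

For $z\in\Gamma$, put $u=-{\rm Re}\,z\in[0,2n]$, so that $|z|^2=2nu$. We have
$$
|z-h_k|\,|z-\bar h_k|\le|z|^2+|h_k|^2+2u\,{\rm Re}\,h_k\le|z-1|^2,
$$
$$
\frac{|z-1|^2}{|z+1|^2}=\frac{1+(2n+2)u}{1+(2n-2)u}\le\Bigl(\frac{2n+1}{2n-1}\Bigr)^2 .
$$
By the symmetry of the list, $|B(z)|\le\bigl(\frac{2n+1}{2n-1}\bigr)^n\le3$ on~$\Gamma$. Therefore
$$
\int_0^\infty|w''(t)|\,dt\le\frac3{2\pi}\int_\Gamma\frac{|z|^2}{u}\,|dz|=6n^2 .
$$
Apply (\ref{annih}) to $q=p''(s+\cdot)$, $s\ge0$, and integrate by parts twice. This gives
\begin{equation}\label{second}
\|p''\|_\infty\le2n\|p'\|_\infty+8n^2\|p\|_\infty .
\end{equation}
By Taylor's formula, $\|p'\|_\infty\le\frac2\delta\|p\|_\infty+\frac\delta2\|p''\|_\infty$ for all
$\delta>0$. Taking $\delta=1/(3n)$ and using~(\ref{second}), we get
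$\|p'\|_\infty\le11n\|p\|_\infty$. Substituting this into (\ref{second}) gives the second inequality.
\eop

\sect{7. The discretization step in the stability problem}

\subsect{7.1. The uniform estimate}

Let $\cA$ be a compact set of $m\le\infty$ real $n\times n$ matrices. Recall that
$\kappa=\min\{3m,\,700\,n^{7/2}\}$.

\begin{theorem}\label{th.unif}
If $\rho(A-\sigma_\tau I)\le r$ for all $A\in\cA$, and $7nr\tau\le1$, then
$$
\sigma_\tau\ \le\ \sigma\ \le\ \sigma_\tau+\kappa\,(12\,nr)^3\,\tau^2 .
$$
In particular, $\sigma-\sigma_\tau=O(\tau^2)$ as $\tau\to0$ for every compact set~$\cA$.
\end{theorem}

\prf Take $\eta>0$ and put $\cA'=\cA-(\sigma_\tau+\eta)I$, $r'=r+\eta$. As shown in Section~2, there
is a norm in which $\|e^{\tau A}\|\le1$ for all $A\in\cA'$. The eigenvalues of each $A\in\cA'$ have
negative real parts and moduli at most~$r'$. So, for $\|x\|=\|\lambda\|=1$,
Proposition~\ref{p.mb} applies to the function $p(t)=\langle\lambda,e^{tA}x\rangle$.

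At the grid points $|p|\le1$. The error bound for linear interpolation gives
$$
\|p\|_\infty\le1+\frac{\tau^2}8\|p''\|_\infty\le1+\frac{30}8(nr'\tau)^2\|p\|_\infty .
$$
Since $\frac{30}{8\cdot49}<\frac1{12}$, we get $\|p\|_\infty\le12/11$ for small~$\eta$. Hence
$|\langle\lambda,Ax\rangle|=|p'(0)|\le12nr'$. Thus $\cA'$ satisfies (\ref{norm}) with $K=12nr'$.
Theorems~\ref{th.fin} and~\ref{th.comp} give $\sigma-\sigma_\tau-\eta\le\kappa(12nr')^3\tau^2$,
and we let $\eta\to0$.

Finally, $\sigma_\tau$ lies between $-\max_{A\in\cA}\rho(A)$ and~$\sigma$. So $r$ can be chosen
independently of~$\tau$, which proves the last assertion.
\eop

\begin{cor}\label{c.step}
Let $\rho(A)\le r$ for all $A\in\cA$, let $\varepsilon>0$, and let
$$
\tau\ \le\ \min\Bigl\{\frac1{7nr},\ \sqrt{\frac{\varepsilon}{\kappa\,(12nr)^3}}\ \Bigr\}.
$$
If $\rho(e^{\tau\cA})\ge1$, then the system is not stable. Otherwise
$\sigma_\tau\le\sigma\le\sigma_\tau+\varepsilon$. In particular, the system is stable if
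$\rho(e^{\tau\cA})<e^{-\tau\varepsilon}$.
\end{cor}

\prf In the first case $\sigma\ge\sigma_\tau\ge0$. In the second case, every eigenvalue $z$ of a matrix
from $\cA$ satisfies ${\rm Re}\,z\le\sigma_\tau<0$. Hence $|z-\sigma_\tau|\le|z|\le r$, and
Theorem~\ref{th.unif} applies.
\eop

\begin{remark}
{\em A switching law on the grid has dwell time at least~$\tau$. Consequently, imposing the dwell time
$\tau$ on any system lowers its Lyapunov exponent by only $O(\tau^2)$.}
\end{remark}

\subsect{7.2. Sharpness}

For $m\ge2$, let the unit vectors $v_1,\dots,v_m\in\re^{m-1}$ be the vertices of a regular simplex
centred at the origin. Consider the family $\cA_m$ of the $m\times m$ matrices
$$
A_j=\begin{pmatrix}0&-v_j^T\\ v_j&-I\end{pmatrix},\qquad j=1,\dots,m .
$$

\begin{prop}\label{p.sharp}
Let $\tau\le1/m$ and $\gamma=m\tau^2/7000$. The family $\cA_m$ has $\sigma=0$ and
$\sigma_\tau\le-\gamma$. Moreover, the family $\cA_m+\gamma I$, whose Lyapunov exponent is~$\gamma$,
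satisfies (\ref{norm}) with $K=5$.
\end{prop}

\prf Write a trajectory as $z=(x,y)$, where $x\in\re$. Then $\dot x=-\langle v,y\rangle$ and
$\dot y=xv-y$, with $v=v(t)\in\{v_1,\dots,v_m\}$. Hence $\frac d{dt}|z|^2=-2|y|^2$, and $\sigma\le0$.
The mean $\bar A$ of the matrices $A_j$ is singular. By the Lie product formula, $e^{T\bar A}$ is a
limit of products of duration~$T$. So $\sigma=0$.

Now let $v(\cdot)$ be constant on the cells of the grid. Put $k=\lfloor m/2\rfloor$ and
$h=k\tau\le1$. Call $t$ {\em good} if the fractional part $\phi$ of $t/\tau$ is at most $1/4$. For
such $t$ we have $\int_t^{t+h}v=\tau\sum\nu_jv_j$, where $\nu_j\ge0$, $\sum\nu_j=k$ and
$\sum\nu_j^2\ge k-1+\phi^2+(1-\phi)^2\ge5k/8$. Therefore
$$
\Bigl|\int_t^{t+h}v\,\Bigr|^2=\tau^2\,\frac{m\sum\nu_j^2-k^2}{m-1}\ge\frac{k\tau^2}8\ge\beta^2,
\qquad\mbox{where }\ \beta^2=\frac{m\tau^2}{24}\le1 .
$$
Integrating the equation for $y$ and using $|\dot x|\le|y|$, we get
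$\beta|x(t)|\le|y(t)|+|y(t+h)|+2\int_t^{t+h}|y|$. Add $\beta|y(t)|\le|y(t)|$ and apply the
Cauchy-Schwarz inequality:
$$
\beta^2|z(t)|^2\le9\Bigl(|y(t)|^2+|y(t+h)|^2+h\int_t^{t+h}|y|^2\Bigr).
$$
The good points of an interval $[s,s+h]$ form a set of measure $h/4$. We integrate over this set and
recall that $|z|$ is nonincreasing:
$$
\frac{h\beta^2}4\,|z(s+2h)|^2\le18\int_s^{s+2h}|y|^2=9\bigl(|z(s)|^2-|z(s+2h)|^2\bigr).
$$
It follows that $|z(s+2h)|\le e^{-h\beta^2/144}|z(s)|\le e^{-2h\gamma}|z(s)|$. Thus
$|z(t)|\le2e^{-\gamma t}|z(0)|$ for all $t\ge0$, and $\sigma_\tau\le-\gamma$.

Finally, put $\|z\|=\sup|\Phi z|$, with the supremum over the grid products of $\cA_m+\gamma I$.
Then $|z|\le\|z\|\le2|z|$, and no grid product increases this norm. The spectral norm of $A_j$ is at
most~$2$, so $\|A_j+\gamma I\|\le2(2+\gamma)\le5$.
\eop

Thus the order $\tau^2$ is attained already by two $2\times2$ matrices, and Theorem~\ref{th.fin} is
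sharp up to an absolute constant. The example also shows that the factor $n^{7/2}$ in
Theorem~\ref{th.comp} cannot be replaced by~$o(n)$. We do not know its exact order.

\end{document}
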